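\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\fA}{\mathfrak A}
\newcommand{\eps}{\varepsilon}
\newcommand{\cstu}{\mathrm C^*_u}
\newcommand{\csql}{\mathrm C^*_{ql}}
\newcommand{\csts}{\mathrm C^*_s}
\newcommand{\cstar}{$\mathrm C^*$}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
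\numberwithin{equation}{section}

\title[Rigidity without local finiteness]{Uniform Roe algebras are bijectively rigid without local finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that two arbitrary metric spaces have isomorphic uniform Roe algebras if and only if they are bijectively coarsely equivalent. This follows from a theorem on all coarse spaces, with no metrizability or finiteness hypothesis: an isomorphism of uniform Roe algebras, or of quasi-local algebras, yields a bijection that identifies the partial translations of the two spaces. As an application, uniformly locally finite coarse spaces, metrizable or not, are coarsely equivalent if and only if their uniform Roe algebras are Morita equivalent.
\end{abstract}

\maketitle

\section{Introduction}

A coarse structure on a set specifies which families of pairs of points are uniformly close. It therefore singles out the operators on $\ell_2$ of the set that move supports by a bounded amount, and these generate the uniform Roe algebra. Rigidity theory tries to recover the space from this algebra. The known ways of recovering it up to a \emph{bijection} assume that balls of a given radius have boundedly many points. We remove this assumption.

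We first fix the terminology; see \cite{Roe} for background. A \emph{coarse space} is a set $X$ with a family $\cE$ of subsets of $X\times X$, called \emph{entourages}, which contains the diagonal and is closed under subsets, finite unions, inverses and compositions. We write
\[
E[A]\coloneqq\{x\mid (x,x')\in E\text{ for some }x'\in A\},\qquad E[x]\coloneqq E[\{x\}].
\]
The space is \emph{locally finite} if all the sets $E[x]$ are finite, and \emph{uniformly locally finite} if $\sup_x|E[x]|<\infty$ for each $E\in\cE$. It is \emph{metrizable} if $\cE$ consists of the sets on which some fixed metric is bounded. A map $f$ is \emph{coarse} if $f\times f$ takes entourages to entourages, and $f,f'$ are \emph{close} if the pairs $(f(x),f'(x))$ form an entourage. Two coarse maps whose composites are close to the identities are \emph{mutual coarse inverses}, and each is a \emph{coarse equivalence}. A \emph{partial translation} is a bijection $t$ between subsets of $X$ whose graph $\{(t(x),x)\}$ is an entourage.

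The \emph{support} of $a\in\cB(\ell_2(X))$ is $\{(x,x')\mid\ip{a\delta_{x'}}{\delta_x}\neq0\}$. The \emph{uniform Roe algebra} $\cstu(X)$ is the norm closure of the bounded operators supported on entourages. Let $\chi_A$ denote the projection onto $\ell_2(A)$. An operator $a$ is \emph{quasi-local} if for each $\eps>0$ there is $E\in\cE$ with
\[
\|\chi_{X\setminus E[A]}\,a\,\chi_A\|\le\eps\quad\text{for all }A\subseteq X.
\]
Such operators form a \cstar-algebra $\csql(X)\supseteq\cstu(X)$.

\begin{problem}\label{Prob}
Let $X$ and $Y$ be arbitrary metric spaces, or arbitrary coarse spaces. Does a $*$-isomorphism $\cstu(X)\cong\cstu(Y)$ yield a bijection $X\to Y$ that respects the large-scale geometry?
\end{problem}

For uniformly locally finite metric spaces, \v Spakula and Willett \cite{SW} obtained a coarse equivalence under property A, and White and Willett \cite{WW} made it bijective under the same hypothesis. Baudier, Braga, Farah, Khukhro, Vignati and Willett \cite[Theorem 1.2]{BBFKVW} obtained a coarse equivalence without property A. Their theorem has been improved in two directions. Mart\'inez and Vigolo \cite{MV1,MV2} proved rigidity of Roe algebras, and \cite[Chapter 1]{MV2} gives a coarse equivalence, not asserted to be bijective, between arbitrary metric spaces with isomorphic uniform Roe algebras. Vignati \cite{Vig} obtained a bijective coarse equivalence for all uniformly locally finite metric spaces (see also \cite{Kru}), and Zhang \cite{Zha} did so for all uniformly locally finite coarse spaces. The first direction uses countable generation of the coarse structure, and the second uses uniform local finiteness.

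\subsection{Main results}

The first assertion of our main theorem needs neither hypothesis. We say that a bijection $h\colon X\to Y$ \emph{preserves partial translations} if $t\mapsto hth^{-1}$ maps the partial translations of $X$ onto those of $Y$.

\begin{theorem}\label{Main}
Let $X$ and $Y$ be coarse spaces such that $\cstu(X)$ and $\cstu(Y)$ are $*$-isomorphic. Then there is a bijection $h\colon X\to Y$ which preserves partial translations. If both spaces are metrizable, or if at least one is uniformly locally finite, then $h$ is a coarse equivalence.

The same holds if $\fA_X\cong\fA_Y$ for some \cstar-algebras with $\cstu(X)\subseteq\fA_X\subseteq\csql(X)$ and $\cstu(Y)\subseteq\fA_Y\subseteq\csql(Y)$.
\end{theorem}

This contains the rigidity theorems of \cite{Vig} and \cite{Zha}. One cannot ask for a coarse equivalence in the first assertion: a metric space and a locally finite coarse space can have the same uniform Roe algebra without being coarsely equivalent (Example~\ref{Sharp}).

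For a bijection $h$, let $u_h$ be the unitary $\delta_x\mapsto\delta_{h(x)}$. If $h$ is a coarse equivalence, then $u_h\cstu(X)u_h^*=\cstu(Y)$. So the metric case of Problem~\ref{Prob} has a complete answer.

\begin{corollary}\label{Metric}
Two metric spaces have $*$-isomorphic uniform Roe algebras if and only if they are bijectively coarsely equivalent. In particular, two connected graphs, with no restriction on degrees or cardinalities, have $*$-isomorphic uniform Roe algebras if and only if their vertex sets are bi-Lipschitz equivalent.
\end{corollary}

The generality of Theorem~\ref{Main} is useful even for uniformly locally finite spaces. The multiplier algebra of $\cstu(X)\otimes\cK(\ell_2(\N))$ is the uniform Roe algebra of a coarse space that is neither metrizable nor uniformly locally finite. Applying our methods to that space extends \cite[Theorem 1.4]{BBFKVW} as follows.

\begin{theorem}\label{Morita}
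Let $X$ and $Y$ be coarse spaces, both metrizable or both uniformly locally finite. The following are equivalent:
\begin{enumerate}[(1)]
\item $\cstu(X)$ and $\cstu(Y)$ are Morita equivalent.
\item There are mutual coarse inverses $f\colon X\to Y$ and $g\colon Y\to X$ whose fibers have uniformly bounded finite cardinality.
\end{enumerate}
For uniformly locally finite coarse spaces, \textup{(2)} just says that $X$ and $Y$ are coarsely equivalent.
\end{theorem}

\subsection{The road to a bijection}

An isomorphism is implemented by a unitary $u\colon\ell_2(X)\to\ell_2(Y)$. The proofs in \cite{BBFKVW,Zha} rest on the estimate $\inf_x\sup_y|\ip{u\delta_x}{\delta_y}|>0$. In our setting this fails even for inner automorphisms: take a direct sum of Fourier matrices on larger and larger sets of diameter one. We work instead with the whole doubly stochastic matrix
\begin{equation}\label{defP}
P(x,y)\coloneqq|\ip{u\delta_x}{\delta_y}|^2.
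\end{equation}
For this and other matrices, a set in place of an argument means summation over that set. Thus $P(x,C)=\|\chi_Cu\delta_x\|^2$. The proof has two steps.

\begin{enumerate}[(I)]
\item \emph{The measures $P(x,\cdot)$ concentrate on uniformly bounded sets $R_x$.} Baire category is unavailable, so we can only use the quasi-locality of finitely many operators at a time. The Lov\'asz local lemma supplies finitely many diagonal sign operators that behave like a random sample at all points simultaneously (Section~\ref{SecSigns}). Random diagonal unitaries and their fourth moments were used for rigidity by Zhang \cite[Section 4]{Zha}.
\item \emph{Bounded enlargements of the sets $R_x$ satisfy Hall's condition.} Cutting the columns of $u$ down to the sets $R_x$ may give an unbounded matrix. We replace that matrix by a bounded operator, whose part leaving any given set has rank at most the size of the boundary of the set. The paving theorem of Marcus, Spielman and Srivastava converts this into a dimension count (Section~\ref{SecHall}).
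\end{enumerate}
The use of the Hall and Schr\"oder--Bernstein theorems in this subject goes back to \cite{WW}. Partitioning $X$ so that compressions of $u$ become invertible also appears in \cite{Zha}.

\subsection{Further rigidity}

We can often describe the isomorphism itself.

\begin{theorem}\label{Inner}
Let $X$ be a coarse space, and let $Y$ be a metrizable or uniformly locally finite coarse space. Every $*$-isomorphism $\cstu(X)\to\cstu(Y)$ has the form $\Ad(wu_h)$, where $w\in\cstu(Y)$ is a unitary and $h$ is as in Theorem~\ref{Main}.
\end{theorem}

\begin{corollary}\label{Out}
For every metric space $X$, the outer automorphism group of $\cstu(X)$ is isomorphic to the group of bijective coarse equivalences of $X$ modulo closeness.
\end{corollary}

For uniformly locally finite metric spaces, this corollary is due to Braga and Vignati \cite{BV} under property A, and it follows from \cite{Vig} and \cite[Theorem 4.5]{MV1} without property A.

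\section{Simulating a Markov kernel with finitely many choices of signs}\label{SecSigns}

This section involves no coarse geometry. We regard elements of $\{\pm1\}^X$ as diagonal unitaries on $\ell_2(X)$. Our goal is the following statement.

\begin{proposition}\label{Sampling}
Let $u\colon\ell_2(X)\to\ell_2(Y)$ be a unitary, let $P$ be as in \eqref{defP}, and put $Q(y,y')\coloneqq\sum_xP(x,y)P(x,y')$. For every $\eps>0$ there are $k\in\N$ and $d_1,\dots,d_k\in\{\pm1\}^X$ such that, for all $y\in Y$,
\begin{equation}\label{eqSampling}
\sum_{y'\in Y}\Big|\frac1k\sum_{j=1}^k|\ip{ud_ju^*\delta_y}{\delta_{y'}}|^2-Q(y,y')\Big|\le\eps.
\end{equation}
\end{proposition}

We use two standard facts about product probability spaces.
\begin{itemize}
\item \emph{The local lemma} \cite[Lemma 5.1.1]{AS}. Let $B_1,\dots,B_m$ be events, with $B_i$ depending only on the coordinates in $S_i$, and let $q_i\in[0,1)$. If $\Pr(B_i)\le q_i\prod_{j\ne i,\ S_j\cap S_i\neq\emptyset}(1-q_j)$ for all $i$, then with positive probability no $B_i$ occurs.
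\item \emph{McDiarmid's inequality} \cite{McD}. If $Z$ is a function of at most $n$ independent variables, and changing one variable changes $Z$ by at most $c$, then $\Pr(Z-\Ex Z>t)\le\exp(-2t^2/(nc^2))$ for $t>0$.
\end{itemize}

In the next lemma it is essential that $\eta$ does not depend on $\Omega$. Applying the local lemma after sorting matrix entries by size is an idea from discrepancy theory; see Harvey \cite{Har}, who treats linear functions.

\begin{lemma}\label{Local}
For every $\gamma>0$ there is $\eta>0$ with the following property. Let $P\colon X\times Y\to[0,1]$ have row and column sums at most $1$. Let $\Omega$ be a nonempty finite set, give $\Omega^X$ the product of the uniform measures, and put
\[
\rho_y(\omega,\omega')\coloneqq\sum_{x:\ \omega_x\neq\omega'_x}P(x,y).
\]
Suppose that, for each $y\in Y$, the function $Z_y\colon\Omega^X\to[0,\infty)$ is $1$-Lipschitz for $\rho_y$ and $\Ex Z_y\le\eta$. Then some $\omega\in\Omega^X$ satisfies $Z_y(\omega)\le\gamma$ for all $y\in Y$.
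\end{lemma}

\begin{proof}
Choose an integer $L\ge1$ so large that, with $\theta\coloneqq2^{2-L}$,
\begin{equation}\label{choiceL}
2\sqrt{2\theta}+2\sum_{l>L}\sqrt l\,2^{-l/2}\le\gamma/2,
\end{equation}
and let $\eta\coloneqq4^{-L}e^{-4}\gamma/2$. For $l\ge L$ put $S_{y,l}\coloneqq\{x\mid P(x,y)>2^{-l}\}$ and $n_{y,l}\coloneqq|S_{y,l}|$. Then
\begin{equation}\label{sizes}
n_{y,l}\le2^l,\qquad\sum_{l\ge L}2^{-l}n_{y,l}\le2\sum_xP(x,y)\le2.
\end{equation}
For fixed $l$, each $x$ lies in $S_{y,l}$ for at most $2^l$ values of $y$.

Let $Z_{y,l}$ be the average of $Z_y$ over the coordinates outside $S_{y,l}$. It is $1$-Lipschitz for $\rho_y$, and $|Z_y-Z_{y,l}|\le P(X\setminus S_{y,l},y)\to0$ as $l\to\infty$. Define the events
\[
B_{y,L}\coloneqq\{Z_{y,L}>\gamma/2\},\qquad B_{y,l}\coloneqq\{Z_{y,l}-Z_{y,l-1}>t_{y,l}\}\quad(l>L),
\]
where
\[
t_{y,l}\coloneqq2^{-l}\sqrt{2n_{y,l}(\theta n_{y,l}+2l)}\le\sqrt{2\theta}\,2^{-l}n_{y,l}+2\sqrt l\,2^{-l/2}.
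\]
By \eqref{choiceL} and \eqref{sizes}, $\sum_{l>L}t_{y,l}\le\gamma/2$. So any $\omega$ avoiding all these events is as required. We claim that
\begin{equation}\label{prob}
\Pr(B_{y,l})\le4^{-l}\exp(-\theta n_{y,l})\qquad(l\ge L).
\end{equation}
For $l=L$ this follows from Markov's inequality, as $\theta n_{y,L}\le4$. For $l>L$ the event is empty if $n_{y,l}=0$. Otherwise, condition on the coordinates in $S_{y,l-1}$. Then $Z_{y,l}$ has mean $Z_{y,l-1}$ and depends on at most $n_{y,l}$ further coordinates, each changing it by at most $2^{1-l}$. McDiarmid's inequality gives the bound $\exp(-\theta n_{y,l}-2l)$, and \eqref{prob} follows.

Give $B_{y,l}$ the weight $4^{-l}$. This event depends only on the coordinates in $S_{y,l}$, and the events $B_{y',l'}$ with $S_{y',l'}\cap S_{y,l}\ne\emptyset$ have total weight at most
\[
n_{y,l}\sum_{l'\ge L}2^{l'}4^{-l'}=\theta n_{y,l}/2.
\]
Since $1-q\ge e^{-2q}$ on $[0,1/2]$, inequality \eqref{prob} verifies the hypothesis of the local lemma for every finite subfamily. The events are clopen and $\Omega^X$ is compact, so some $\omega$ avoids them all.
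\end{proof}

\begin{proof}[Proof of Proposition~\ref{Sampling}]
Choose $\gamma>0$ with $\gamma+4\sqrt\gamma\le\eps$, take $\eta$ from Lemma~\ref{Local}, and choose $k$ with $\sqrt{2/k}\le\eta$. Let $\Omega\coloneqq\{\pm1\}^k$, so that a point of $\Omega^X$ is a tuple $\omega=(d_1,\dots,d_k)$. Write $D_y(\omega)$ for the left side of \eqref{eqSampling}.

The Rademacher sum
\[
\ip{ud_ju^*\delta_y}{\delta_{y'}}=\sum_xd_j(x)\,\overline{\ip{u\delta_x}{\delta_y}}\,\ip{u\delta_x}{\delta_{y'}}
\]
has second absolute moment $Q(y,y')$ and fourth absolute moment at most $3Q(y,y')^2$. It vanishes identically when $Q(y,y')=0$. Since the $d_j$ are independent,
\[
\Ex D_y\le\sum_{y'}\sqrt{2/k}\;Q(y,y')=\sqrt{2/k}\le\eta.
\]
Next, $\|(d_j-d_j')u^*\delta_y\|^2\le4\rho_y(\omega,\omega')$, and $\||\xi|^2-|\xi'|^2\|_1\le2\|\xi-\xi'\|_2$ for unit vectors $\xi,\xi'$. Therefore
\[
|D_y(\omega)-D_y(\omega')|\le4\sqrt{\rho_y(\omega,\omega')}.
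\]
The function $Z_y(\omega)\coloneqq\min_{\omega'}(D_y(\omega')+\rho_y(\omega,\omega'))$ is $1$-Lipschitz for $\rho_y$ and lies between $0$ and $D_y$. Lemma~\ref{Local} gives $\omega$ with $Z_y(\omega)\le\gamma$ for all $y$. Then $D_y(\omega)\le\gamma+4\sqrt\gamma\le\eps$ for all $y$.
\end{proof}

\section{Estimating ranks by boundaries}\label{SecHall}

Throughout this section, $u\colon\ell_2(X)\to\ell_2(Y)$ is a unitary and $(R_x)_{x\in X}$ is a family of finite subsets of $Y$ with
\begin{equation}\label{mass}
P(x,R_x)\ge9/10\quad\text{for all }x\in X.
\end{equation}

\begin{proposition}\label{Injection}
Suppose that $Y$ is a locally finite coarse space, that $\bigcup_xR_x\times R_x$ is an entourage, and that $u\chi_Au^*\in\csql(Y)$ for all $A\subseteq X$. Then there are an injection $f\colon X\to Y$ and an entourage $F$ with $R_x\subseteq F[f(x)]$ for all $x$.
\end{proposition}

Recall Hall's theorem: a family of finite sets has distinct representatives provided that, for every $n\in\N$, any $n$ of its members contain at least $n$ points between them. We will use the following consequence several times.

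\begin{lemma}\label{Two}
Let $M\colon X\times Z\to[0,1]$ satisfy $M(X,z)\le1$ for all $z$, and let $N_x\subseteq Z$ be finite sets with $M(x,N_x)\ge1/2$. Then $|A|\le2|\bigcup_{x\in A}N_x|$ for all finite $A\subseteq X$, and there is an at most two-to-one map $r\colon X\to Z$ with $r(x)\in N_x$ for all $x$.
\end{lemma}

\begin{proof}
Summing $M$ over $A\times\bigcup_{x\in A}N_x$ gives the inequality. Now apply Hall's theorem to the sets $N_x\times\{1,2\}$.
\end{proof}

For $B\subseteq Y$, define two subsets of $X$ by
\[
I(B)\coloneqq\{x\mid R_x\subseteq B\},\qquad\partial B\coloneqq\{x\mid R_x\text{ meets both }B\text{ and }Y\setminus B\}.
\]
The next lemma is the central point of step (II). The vectors $\tau_j$ in its proof form the auxiliary sequence of the Kaczmarz algorithm, whose Bessel property is well known \cite{KM}. Inequality \eqref{union} is Sen's noncommutative union bound \cite{Sen}. We include the short proofs of both facts.

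\begin{lemma}\label{Kaczmarz}
There is an operator $S\colon\ell_2(X)\to\ell_2(Y)$ such that
\begin{enumerate}[(1)]
\item $\|S\|\le2$ and $\ip{S\delta_x}{u\delta_x}=1$ for all $x\in X$, and
\item $\rank(\chi_{Y\setminus B}S\chi_{I(B)})\le|\partial B|$ whenever $\partial B$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\xi_x\coloneqq u\delta_x$ and $\eta_x\coloneqq\chi_{R_x}\xi_x/\|\chi_{R_x}\xi_x\|$. By \eqref{mass}, $\ip{\eta_x}{\xi_x}\ge\sqrt{9/10}$, and so $\sum_{z\ne x}|\ip{\eta_x}{\xi_z}|^2\le1/10$.

Fix a nonempty finite set $K\subseteq X$. Summing the last inequality over $x\in K$ shows that some $z\in K$ satisfies $\sum_{x\in K\setminus\{z\}}|\ip{\eta_x}{\xi_z}|^2\le1/10$. Put $z$ last and repeat with $K\setminus\{z\}$. This identifies $K$ with $\{1,\dots,n\}$ in such a way that
\begin{equation}\label{order}
\sum_{i<j}|\ip{\eta_i}{\xi_j}|^2\le1/10\qquad(1\le j\le n).
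\end{equation}
Writing $\xi\eta^*$ for the operator $\ip{\cdot}{\eta}\xi$, define
\[
q_j\coloneqq1-\eta_j\eta_j^*,\qquad g_0\coloneqq1,\qquad g_j\coloneqq q_1\cdots q_j,\qquad\tau_j\coloneqq g_{j-1}\eta_j.
\]
Let $T_K\delta_j\coloneqq\tau_j$, and let $T_K$ vanish on $\ell_2(X\setminus K)$. We make three estimates.

\emph{Norm.} We have $\tau_j\tau_j^*=g_{j-1}g_{j-1}^*-g_jg_j^*$. Hence $T_KT_K^*=1-g_ng_n^*\le1$.

\emph{Diagonal.} For any vector $\xi$, Pythagoras' theorem gives
\[
\|\xi-q_i\cdots q_1\xi\|^2=|\ip{\xi}{\eta_i}|^2+\|q_i(\xi-q_{i-1}\cdots q_1\xi)\|^2.
\]
By induction,
\begin{equation}\label{union}
\|\xi-g_{j-1}^*\xi\|^2\le\sum_{i<j}|\ip{\xi}{\eta_i}|^2.
\end{equation}
Taking $\xi=\xi_j$ and using \eqref{order}, we get
\[
|\ip{\tau_j}{\xi_j}|=|\ip{\eta_j}{g_{j-1}^*\xi_j}|\ge\sqrt{9/10}-\sqrt{1/10}>1/2.
\]

\emph{Rank.} Fix $B$, write $\chi\coloneqq\chi_B$, and let $W$ be the span of the vectors $(1-\chi)\tau_j$ for $j\in K\cap\partial B$. We show by induction that $(1-\chi)g_j\chi$ has range in $W$. This is clear for $j=0$, and
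\[
(1-\chi)g_j\chi=(1-\chi)g_{j-1}\chi-\big((1-\chi)\tau_j\big)(\chi\eta_j)^*.
\]
If $R_j\cap B=\emptyset$, the last term is zero. If $j\in\partial B$, it has range in $W$ by definition. If $j\in I(B)$, then
\[
(1-\chi)\tau_j=(1-\chi)g_{j-1}\chi\eta_j\in W
\]
by the inductive hypothesis. This completes the induction. The last case also shows that $\chi_{Y\setminus B}T_K\chi_{I(B)}$ has range in $W$, so its rank is at most $|\partial B|$.

Let $T$ be a weak operator cluster point of the net $(T_K)$ as $K$ increases to $X$. Then $\|T\|\le1$, and $c_x\coloneqq\ip{T\delta_x}{u\delta_x}$ satisfies $|c_x|\ge1/2$. The rank bounds pass to $T$, because they assert the vanishing of certain finite minors. Let $S\delta_x\coloneqq c_x^{-1}T\delta_x$.
\end{proof}

The paving theorem \cite[Theorem 6.1]{MSS} states that for each $\eps>0$ there is $k$ with the following property: for every self-adjoint matrix $a$ with zero diagonal, the index set can be partitioned into sets $X_1,\dots,X_k$ with $\|\chi_{X_i}a\chi_{X_i}\|\le\eps\|a\|$. By compactness of $\{1,\dots,k\}^X$, this holds for self-adjoint operators on $\ell_2(X)$ for any set $X$. Treating real and imaginary parts separately and increasing $k$ removes self-adjointness.

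\begin{lemma}\label{Paving}
Let $S\colon\ell_2(X)\to\ell_2(Y)$ be bounded, with $\ip{S\delta_x}{u\delta_x}=1$ for all $x$. For every $\eps>0$ there is a finite partition $X=X_1\sqcup\dots\sqcup X_k$ with
\[
\Big\|u-\sum_{i=1}^k(u\chi_{X_i}u^*)S\chi_{X_i}\Big\|\le\eps.
\]
\end{lemma}

\begin{proof}
The left side equals $\max_i\|\chi_{X_i}(1-u^*S)\chi_{X_i}\|$, and $1-u^*S$ has zero diagonal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Injection}]
Take $S$ from Lemma~\ref{Kaczmarz}, and take $X_1,\dots,X_k$ from Lemma~\ref{Paving} with $\eps=1/4$. Choose a symmetric entourage $H$, containing the diagonal and all the sets $R_x\times R_x$, such that
\[
\|\chi_{Y\setminus H[B]}\,u\chi_{X_i}u^*\,\chi_B\|\le\frac1{8k}\quad\text{for all }i\text{ and all }B\subseteq Y.
\]
Let $B$ be finite. Then $H[B]$ is finite, so $I(H[B])$ is finite by Lemma~\ref{Two}. This set contains $I(B)$ and $\partial B$. We claim that
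\begin{equation}\label{almostHall}
|I(B)|\le|H[B]|+k|\partial B|.
\end{equation}
Indeed, the space
\[
V\coloneqq\{\xi\in\ell_2(I(B))\mid\chi_{Y\setminus B}S\chi_{X_i}\xi=0\text{ for all }i\}
\]
has codimension at most $k|\partial B|$ in $\ell_2(I(B))$. For $\xi\in V$,
\[
\|\chi_{Y\setminus H[B]}u\xi\|\le\frac14\|\xi\|+\frac1{8k}\sum_{i=1}^k\|S\chi_{X_i}\xi\|\le\frac12\|\xi\|.
\]
So $\chi_{H[B]}u$ is injective on $V$, which proves \eqref{almostHall}.

We remove the boundary term by an argument modeled on that of Whyte \cite{Why}. Let $m\coloneqq2k+1$ and let $A\subseteq X$ be finite. Put $B_0\coloneqq\bigcup_{x\in A}R_x$ and $B_{i+1}\coloneqq H[B_i]$. If $i\ge1$ and $x\in\partial B_i$, then $R_x\subseteq B_{i+1}\setminus B_{i-1}$. With Lemma~\ref{Two}, this gives
\[
\partial B_i\subseteq I(B_{i+1})\setminus I(B_i),\qquad|\partial B_i|\le2|B_{i+1}\setminus B_{i-1}|.
\]
Among the $m$ odd numbers $1,3,\dots,2m-1$, let $j$ minimize $\beta\coloneqq|\partial B_j|$. Each odd $i<j$ accounts for at least $\beta$ points of $I(B_j)\setminus A$. Each odd $i$ with $j<i<2m$ accounts for at least $\beta/2$ points of $B_{2m}\setminus B_{j+1}$. No point is counted twice, so
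\[
\big(|I(B_j)|-|A|\big)+\big(|B_{2m}|-|B_{j+1}|\big)\ge(m-1)\beta/2=k\beta.
\]
By \eqref{almostHall}, $|I(B_j)|-|B_{j+1}|\le k\beta$. Hence $|B_{2m}|\ge|A|$.

Thus the finite sets $H^{2m}[R_x]$ have distinct representatives $f(x)$, where powers denote composition. Take $F\coloneqq H^{2m+1}$.
\end{proof}

\section{Rigidity of uniform Roe algebras of arbitrary coarse spaces}\label{SecRigid}

Here we prove Theorems~\ref{Main} and~\ref{Inner}. Let $(X,\cE)$ and $(Y,\cF)$ be coarse spaces, and let $\fA_X$ and $\fA_Y$ be as in Theorem~\ref{Main}.

\subsection{Two reductions}

The first is standard; compare \cite[Lemma 3.1]{SW} and \cite[Section 3]{Zha}.

\begin{lemma}\label{Spatial}
Every $*$-isomorphism $\Phi\colon\fA_X\to\fA_Y$ equals $\Ad(u)$ for a unitary $u\colon\ell_2(X)\to\ell_2(Y)$.
\end{lemma}

\begin{proof}
Let $C$ range over the classes of the equivalence relation $\bigcup\cE$. Each $\ell_2(C)$ reduces $\fA_X$, and $\cK(\ell_2(C))\subseteq\fA_X$. So the minimal projections of $\fA_X$ are the rank one projections on the spaces $\ell_2(C)$, and their closed span is the ideal $J_X\coloneqq\bigoplus_C\cK(\ell_2(C))$. Hence $\Phi(J_X)=J_Y$, and $\Phi$ matches the simple summands. Isomorphisms between algebras of all compact operators are spatial, so $\Phi=\Ad(u)$ on $J_X$ for some unitary $u$. For $a\in\fA_X$ and $b\in J_X$ we get $\Phi(a)\Phi(b)=uabu^*=uau^*\Phi(b)$. Since $J_Y$ acts nondegenerately, $\Phi(a)=uau^*$.
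\end{proof}

For the second we recall block tridiagonal approximation. Let $a\in\cB(\ell_2(Z))$, and let $K_1\subseteq K_2\subseteq\cdots$ exhaust $Z$. Suppose that, for each $n$,
\begin{equation}\label{tails}
\|\chi_{Z\setminus K_m}a\chi_{K_n}\|+\|\chi_{K_n}a\chi_{Z\setminus K_m}\|\to0\quad\text{as }m\to\infty.
\end{equation}
Given $\eps>0$, pass to a subsequence for which this quantity is at most $2^{-n}\eps$ when $m=n+1$. With $K_0\coloneqq\emptyset$ and $Z_n\coloneqq K_n\setminus K_{n-1}$, we then have
\begin{equation}\label{tri}
\Big\|a-\sum_{|n-m|\le1}\chi_{Z_n}a\chi_{Z_m}\Big\|\le\eps,
\end{equation}
the sum converging strongly. Note that the norm of a block tridiagonal matrix is at most three times the supremum of the norms of its blocks.

\begin{lemma}\label{LF}
Let $\cE_0$ consist of those $E\in\cE$ for which all $E[x]$ and $E^{-1}[x]$ are finite. Then $(X,\cE_0)$ is a locally finite coarse space with the same partial translations, uniform Roe algebra and quasi-local algebra as $(X,\cE)$.
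\end{lemma}

\begin{proof}
Only the claims about the algebras need proof. Let $a\in\cB(\ell_2(X))$ and $\eps>0$. The rows and columns of $a$ are countably supported, so $X$ splits into countable sets $Z$ such that $\ell_2(Z)$ reduces $a$. On each $Z$, any exhaustion by finite sets satisfies \eqref{tails}. Let $a'$ be the direct sum of the approximants in \eqref{tri}, and let $L$ be the union of all the rectangles $Z_n\times Z_m$ that occur. Then $\|a-a'\|\le\eps$, and $E\cap L\in\cE_0$ for all $E\in\cE$.

If $a$ is supported on $E$, then $a'$ is supported on $E\cap L$. This settles the claim for $\cstu(X)$. Suppose instead that $\|\chi_Ba\chi_A\|\le\eps$ whenever $B\times A$ misses $E$. If $B\times A$ misses $E\cap L$, then every block of $\chi_Ba'\chi_A$ has norm at most $\eps$. So $\|\chi_Ba\chi_A\|\le4\eps$, which settles the claim for $\csql(X)$.
\end{proof}

\begin{example}\label{Sharp}
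Give $\N$ a bounded metric, with coarse structure $\cE$. By Lemma~\ref{LF}, both $(\N,\cE)$ and $(\N,\cE_0)$ have uniform Roe algebra $\cB(\ell_2(\N))$. They are not coarsely equivalent, since $\N\times\N$ is an entourage of the first space only. A failure of rigidity for Roe algebras of general coarse spaces is recorded in \cite{MV2}.
\end{example}

\subsection{Construction of the bijection}

We prove the following precise form of the first assertion of Theorem~\ref{Main}.

\begin{theorem}\label{Technical}
Let $u\colon\ell_2(X)\to\ell_2(Y)$ be a unitary such that
\[
u\cstu(X)u^*\subseteq\csql(Y)\quad\text{and}\quad u^*\cstu(Y)u\subseteq\csql(X).
\]
Then there are a bijection $h\colon X\to Y$ preserving partial translations, and entourages $E\in\cE$ and $F\in\cF$, such that
\begin{equation}\label{adapted}
P(x,F[y])\ge2/3\quad\text{and}\quad P(E[x],y)\ge2/3
\end{equation}
whenever $y=h(x)$.
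\end{theorem}

Fix such a $u$. By Lemma~\ref{LF} we may assume, for the rest of this subsection, that $X$ and $Y$ are locally finite. The hypotheses are symmetric, so each lemma below also applies to $u^*$. Call an entourage \emph{thin} if it is a finite union of graphs of partial translations.

\begin{lemma}\label{Transport}
For every thin $E\in\cE$ and $\eps\in(0,1)$ there is $F\in\cF$ such that $P(x',F[C])\ge P(x,C)-\eps$ for all $(x',x)\in E$ and $C\subseteq Y$.
\end{lemma}

\begin{proof}
We may assume that $E$ is the graph of a partial translation $t$. Let $v_t\in\cstu(X)$ be the partial isometry $\delta_x\mapsto\delta_{t(x)}$, and let $F$ witness quasi-locality of $uv_tu^*$ for $\eps/3$. Since $u\delta_{t(x)}=(uv_tu^*)u\delta_x$,
\[
\|\chi_{Y\setminus F[C]}u\delta_{t(x)}\|\le\eps/3+\|\chi_{Y\setminus C}u\delta_x\|.
\]
Squaring gives the result.
\end{proof}

\begin{lemma}\label{Kernel}
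For every $\eps>0$ there is $F\in\cF$ such that
\[
\sum_xP(x,y)P(x,Y\setminus F[y])\le\eps\quad\text{for all }y\in Y.
\]
\end{lemma}

\begin{proof}
Take $d_1,\dots,d_k$ from Proposition~\ref{Sampling} for $\eps/2$. The operators $ud_ju^*$ are quasi-local, so a single $F$ satisfies $\|\chi_{Y\setminus F[y]}ud_ju^*\delta_y\|^2\le\eps/2$ for all $j$ and $y$. By \eqref{eqSampling}, $Q(y,Y\setminus F[y])\le\eps$.
\end{proof}

Lemma~\ref{Kernel} shows that $P(x,\cdot)$ is concentrated for most $x$. Partial translations carry this over to every $x$.

\begin{lemma}\label{Concentration}
There are finite sets $R_x\subseteq Y$ such that $\bigcup_xR_x\times R_x\in\cF$ and $P(x,R_x)\ge9/10$ for all $x\in X$.
\end{lemma}

\begin{proof}
Take $F$ from Lemma~\ref{Kernel} with $\eps=1/80$, and let
\[
G\coloneqq\{x\in X\mid P(x,F[y])\ge19/20\text{ for some }y\in Y\}.
\]
If $x\notin G$, then $P(x,Y\setminus F[y])>1/20$ for all $y$. So $P(X\setminus G,y)\le1/4$ for all $y$. Consequently the doubly stochastic matrix $M(x,x')\coloneqq\sum_yP(x,y)P(x',y)$ satisfies $M(x,X\setminus G)\le1/4$ for all $x$. Lemma~\ref{Kernel} for $u^*$ gives $E_0\in\cE$ such that, for all $x$,
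\begin{equation}\label{E0}
M(x,X\setminus E_0[x])=\sum_yP(x,y)P(X\setminus E_0[x],y)\le1/10.
\end{equation}
Thus $M(x,G\cap E_0[x])\ge1/2$. By Lemma~\ref{Two} there is an at most two-to-one map $r\colon X\to G$ with $r(x)\in E_0[x]$. The set $\{(x,r(x))\mid x\in X\}$ is then a thin entourage. Let $F'$ be given by Lemma~\ref{Transport} for this entourage and $\eps=1/20$. Pick $y_x$ with $P(r(x),F[y_x])\ge19/20$, and put $R_x\coloneqq(F'\circ F)[y_x]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Technical}]
Call a set of pairs $(x,y)$ \emph{adapted} if there are entourages $E$ and $F$ for which all its members satisfy \eqref{adapted}. Subsets and finite unions of adapted sets are adapted.

Take the sets $R_x$ from Lemma~\ref{Concentration}. Proposition~\ref{Injection} gives an injection $f\colon X\to Y$ and $F_0\in\cF$ with $R_x\subseteq F_0[f(x)]$. We claim that $\{(x,f(x))\mid x\in X\}$ is adapted. The first inequality in \eqref{adapted} holds with $F=F_0$. For the second, let $E_0$ satisfy \eqref{E0} and put
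\[
N_x\coloneqq\{y\in R_x\mid P(E_0[x],y)\ge3/4\}.
\]
By Markov's inequality, $P(x,N_x)\ge9/10-4/10=1/2$. Lemma~\ref{Two} gives an at most two-to-one map $s\colon X\to Y$ with $s(x)\in N_x$. As $f$ is injective, the entourage $\{(f(x),s(x))\mid x\in X\}\subseteq F_0^{-1}$ is thin. Lemma~\ref{Transport} for $u^*$ now gives $E_1\in\cE$ with
\[
P(E_1[E_0[x]],f(x))\ge P(E_0[x],s(x))-1/12\ge2/3
\]
for all $x$. This proves the claim.

By symmetry, there is an injection $g\colon Y\to X$ such that $\{(g(y),y)\mid y\in Y\}$ is adapted. The Schr\"oder--Bernstein construction yields a bijection $h\colon X\to Y$ such that, for each $x$, either $h(x)=f(x)$ or $g(h(x))=x$. So there are $E$ and $F$ for which \eqref{adapted} holds whenever $y=h(x)$.

Let $t$ be a partial translation of $X$. By Lemma~\ref{Transport}, there is $F'\in\cF$ with $P(t(x),F'[F[h(x)]])>1/2$ for all $x$ in the domain of $t$. Also $P(t(x),F[h(t(x))])>1/2$. Hence the sets $F'[F[h(x)]]$ and $F[h(t(x))]$ intersect, which means that
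\[
(h(t(x)),h(x))\in F^{-1}\circ F'\circ F.
\]
So $hth^{-1}$ is a partial translation. The second inequality in \eqref{adapted} gives the corresponding statement for $h^{-1}$.
\end{proof}

\subsection{Metric spaces and uniformly locally finite spaces}

We return to the original coarse structures on $X$ and $Y$.

\begin{lemma}\label{Detect}
Let $f\colon X\to Y$ be a map such that $f\times f$ takes the graph of every partial translation to an entourage. If $X$ is uniformly locally finite or $Y$ is metrizable, then $f$ is coarse.
\end{lemma}

\begin{proof}
In the first case every entourage of $X$ is thin, because a bipartite graph of bounded degree has a proper edge coloring with finitely many colors.

In the second case, suppose that $(x_n,x_n')\in E\in\cE$ and $d_Y(f(x_n),f(x_n'))\to\infty$. After passing to a subsequence, each of $(x_n)$ and $(x_n')$ is constant or injective. They cannot both be constant. If both are injective, the partial translation $x_n'\mapsto x_n$ contradicts the hypothesis. So, by symmetry, assume that $(x_n)$ is constant and $(x_n')$ is injective. Then $(f(x_n'))$ is unbounded, and we may pass to a subsequence with $d_Y(f(x'_{2n}),f(x'_{2n+1}))\to\infty$. The partial translation $x'_{2n}\mapsto x'_{2n+1}$, whose graph lies in $E^{-1}\circ E$, again contradicts the hypothesis.
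\end{proof}

\begin{proposition}\label{InnerProp}
Let $\Ad(u)\colon\fA_X\to\fA_Y$ be a $*$-isomorphism, and let $h$ be given by Theorem~\ref{Technical}. Suppose that
\begin{enumerate}[(1)]
\item $Y$ is uniformly locally finite, or
\item $Y$ is metrizable and $\fA_Y=\cstu(Y)$.
\end{enumerate}
Then $uu_h^*\in\fA_Y$.
\end{proposition}

\begin{proof}
With $F$ as in \eqref{adapted}, put $\zeta_x\coloneqq\chi_{F[h(x)]}u\delta_x/P(x,F[h(x)])$. Then $\ip{\zeta_x}{u\delta_x}=1$ and $\|\zeta_x\|^2\le2$.

(1) The matrix whose $h(x)$-th column is $\zeta_x$ has bounded entries and is supported on $F$. So it defines an operator $b\in\cstu(Y)$. By Lemma~\ref{Paving} with $S\coloneqq bu_h$, the unitary $uu_h^*$ is a norm limit of operators of the form $\sum_i(u\chi_{X_i}u^*)\,b\,\chi_{h(X_i)}$. These lie in $\fA_Y$.

(2) Now $b$ may be unbounded, and we average instead of paving. Fix $\eps\in(0,1)$ and let $F_n\coloneqq\{(y,y')\mid d_Y(y,y')\le n\}$. We first prove a version of the equi-approximability lemma of \cite[Lemma 4.9]{BF}. Let $\Sigma_n$ be the set of $d$ in the compact group $\{\pm1\}^X$ such that $\|udu^*-c\|\le\eps$ for some operator $c$ supported on $F_n$. These sets increase and cover the group. They are closed, by weak operator compactness of closed balls. So some $\Sigma_n$ has Haar measure greater than $1/2$, and then every $d$ is a product of two elements of $\Sigma_n$. Thus for every $d$ there is $b_d$ supported on $F_{2n}$ with $\|udu^*-b_d\|\le3\eps$.

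For a finite set $K\subseteq X$, let $\Ex_K$ denote the average over those $d$ that equal $1$ outside $K$, and define
\[
T_K\xi\coloneqq\Ex_K\Big[b_d\sum_{x\in K}d(x)\xi(x)\zeta_x\Big].
\]
For $x\in K$ we have $\Ex_K[d(x)d]=\chi_{\{x\}}$ and $u\chi_{\{x\}}u^*\zeta_x=u\delta_x$. So replacing $b_d$ by $udu^*$ in this formula gives $u\chi_K\xi$. Therefore
\[
\|T_K\xi-u\chi_K\xi\|\le3\eps\Big(\Ex_K\Big\|\sum_{x\in K}d(x)\xi(x)\zeta_x\Big\|^2\Big)^{1/2}\le3\sqrt2\,\eps\|\xi\|.
\]
Each $T_Ku_h^*$ is supported on $F_{2n}\circ F$. A weak operator cluster point of this net is supported on the same entourage, and lies within $3\sqrt2\,\eps$ of $uu_h^*$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{Main} and~\ref{Inner}]
Lemma~\ref{Spatial} and Theorem~\ref{Technical} give $u$ and a bijection $h$ preserving partial translations. If both spaces are metrizable, or both are uniformly locally finite, then $h$ and $h^{-1}$ are coarse by Lemma~\ref{Detect}. Theorem~\ref{Inner} is Proposition~\ref{InnerProp}, with $w\coloneqq uu_h^*$.

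It remains to show that if $Y$ is uniformly locally finite, then so is $X$. If not, there are disjoint sets $C_n\subseteq X$ with $|C_n|=n$ and $\bigcup_nC_n\times C_n\in\cE$. Pick $c_n\in C_n$, and let $a\in\cstu(X)$ send $\delta_{c_n}$ to $n^{-1/2}\sum_{x\in C_n}\delta_x$ and all other basis vectors to $0$. By Proposition~\ref{InnerProp}, $a'\coloneqq u_hau_h^*=w^*(uau^*)w$ is quasi-local. However, if $F\in\cF$ and $N\coloneqq\sup_y|F[y]|$, then
\[
\|\chi_{Y\setminus F[h(c_n)]}\,a'\delta_{h(c_n)}\|^2\ge1-N/n
\]
for all $n$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{Metric} and~\ref{Out}]
The first follows from Theorem~\ref{Main}, since a coarse map defined on a connected graph is Lipschitz. For the second, Theorem~\ref{Inner} shows that the homomorphism $h\mapsto\Ad(u_h)$ maps onto the outer automorphism group. As $\cstu(X)$ acts irreducibly, $\Ad(u_h)$ is inner exactly when $u_h\in\cstu(X)$. This holds exactly when $h$ is close to the identity, because the support of any operator at distance less than $1$ from $u_h$ contains the graph of $h$.
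\end{proof}

\begin{remark}
We have not determined whether Theorem~\ref{Inner} holds for all coarse spaces $Y$. Nor have we determined whether the bijection in Theorem~\ref{Main} can be chosen to be a coarse equivalence when both coarse spaces are only assumed to be locally finite.
\end{remark}

\section{Stable Roe algebras and Morita equivalence}

Let $\csts(X)\coloneqq\cstu(X)\otimes\cK(\ell_2(\N))$, acting on $\ell_2(\widetilde X)$, where $\widetilde X\coloneqq X\times\N$. Write $X^{(n)}\coloneqq X\times\{1,\dots,n\}$. Call a subset of $\widetilde X\times\widetilde X$ \emph{small} if it lies in some $X^{(n)}\times X^{(n)}$ and its projection to $X\times X$ is an entourage. Then $\csts(X)$ is the closure of the bounded operators with small support, and $(\chi_{X^{(n)}})_n$ is an approximate unit for it.

Declare $E\subseteq\widetilde X\times\widetilde X$ to be an entourage if $E\cap(X^{(n)}\times\widetilde X)$ and $E\cap(\widetilde X\times X^{(n)})$ are small for every $n$. This is a coarse structure. For composition, note that if $F[X^{(n)}]\subseteq X^{(m)}$, then
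\[
(E\circ F)\cap(\widetilde X\times X^{(n)})\subseteq\big(E\cap(\widetilde X\times X^{(m)})\big)\circ\big(F\cap(\widetilde X\times X^{(n)})\big).
\]

\begin{lemma}\label{Multiplier}
The multiplier algebra of $\csts(X)$ is $\cstu(\widetilde X)$.
\end{lemma}

\begin{proof}
The multiplier algebra is the idealizer of $\csts(X)$ in $\cB(\ell_2(\widetilde X))$. Composing an entourage with a small set, in either order, gives a small set. So $\cstu(\widetilde X)$ consists of multipliers.

Conversely, let $a$ be a multiplier and $\eps>0$. Since $a\chi_{X^{(n)}}$ and $\chi_{X^{(n)}}a$ lie in $\csts(X)$, condition \eqref{tails} holds for $K_n\coloneqq X^{(n)}$. Each block $\chi_{Z_n}a\chi_{Z_m}$ in \eqref{tri} lies in $\csts(X)$, so it is within $\eps$ of an operator with small support contained in $Z_n\times Z_m$. These operators form a block tridiagonal matrix within $4\eps$ of $a$. Its support is an entourage, because each $X^{(n)}$ meets only finitely many of the sets $Z_m$.
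\end{proof}

\begin{proof}[Proof of Theorem~\ref{Morita}]
(1)$\Rightarrow$(2). Morita equivalent unital \cstar-algebras are stably isomorphic \cite[Theorem 1.2]{BGR}, so there is a $*$-isomorphism $\csts(X)\to\csts(Y)$. By Lemma~\ref{Multiplier}, it extends to a $*$-isomorphism $\cstu(\widetilde X)\to\cstu(\widetilde Y)$. Let $u$ implement the extension, and take $h\colon\widetilde X\to\widetilde Y$, $E$ and $F$ from Theorem~\ref{Technical}.

Since $u\chi_{X^{(1)}}u^*\in\csts(Y)$, there is $n$ with $P(z,Y^{(n)})>1/2$ for all $z\in X^{(1)}$. By \eqref{adapted}, $F[h(z)]$ meets $Y^{(n)}$ for all such $z$. Hence $h(X^{(1)})\subseteq Y^{(m)}$ for some $m$. By symmetry we may also assume that $h^{-1}(Y^{(1)})\subseteq X^{(m)}$. Let $f(x)$ and $g(y)$ be the first coordinates of $h(x,1)$ and $h^{-1}(y,1)$. Both maps are at most $m$-to-one.

A partial translation $t$ of $X$ gives one of $\widetilde X$, acting on $X^{(1)}$. The image of its graph under $h\times h$ is an entourage contained in $Y^{(m)}\times Y^{(m)}$, so it is small. Thus $f\times f$ takes the graph of $t$ to an entourage, and $f$ is coarse by Lemma~\ref{Detect}. Likewise $g$ is coarse.

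The pairs $((f(x),1),h(x,1))$ lie in the thin entourage $\{((y,1),(y,j))\mid y\in Y,\ j\le m\}$. Applying $h^{-1}$, we see that the pairs $(h^{-1}(f(x),1),(x,1))$ form an entourage, which is necessarily small. Its projection to $X\times X$ shows that $g\circ f$ is close to the identity. The same argument applies to $f\circ g$.

(2)$\Rightarrow$(1). This is the familiar corner argument; compare \cite[Theorem 4]{BNW}. Suppose that $f$ and $g$ are at most $m$-to-one. Choose an injection $\iota\colon X\to Y^{(m)}$ with first coordinate $f$, and let $Z\coloneqq\iota(X)$. Then $\iota\colon X\to Z$ is a bijective coarse equivalence, so $\cstu(X)\cong\chi_ZM_m(\cstu(Y))\chi_Z$. The map $(y,j)\mapsto\iota(g(y))$ from $Y^{(m)}$ to $Z$ is at most $m^2$-to-one and close to the identity. Splitting it into finitely many partial translations $t_i$ gives $1=\sum_iv_{t_i}^*\chi_Zv_{t_i}$. So the corner is full, and (1) follows.

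Finally, if $f$ is a coarse equivalence, then $\{(x,x')\mid f(x)=f(x')\}$ is an entourage. For uniformly locally finite spaces the condition on fibers is therefore automatic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} N. Alon and J. H. Spencer, \emph{The probabilistic method}, 4th ed., Wiley, 2016.

\bibitem{BBFKVW} F. P. Baudier, B. M. Braga, I. Farah, A. Khukhro, A. Vignati and R. Willett, \emph{Uniform Roe algebras of uniformly locally finite metric spaces are rigid}, Invent. Math. \textbf{230} (2022).

\bibitem{BF} B. M. Braga and I. Farah, \emph{On the rigidity of uniform Roe algebras over uniformly locally finite coarse spaces}, Trans. Amer. Math. Soc. \textbf{374} (2021).

\bibitem{BV} B. M. Braga and A. Vignati, \emph{A Gelfand-type duality for coarse metric spaces with property A}, Int. Math. Res. Not. IMRN (2023).

\bibitem{BNW} J. Brodzki, G. A. Niblo and N. J. Wright, \emph{Property A, partial translation structures, and uniform embeddings in groups}, J. Lond. Math. Soc. \textbf{76} (2007).

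\bibitem{BGR} L. G. Brown, P. Green and M. A. Rieffel, \emph{Stable isomorphism and strong Morita equivalence of \cstar-algebras}, Pacific J. Math. \textbf{71} (1977).

\bibitem{Har} N. J. A. Harvey, \emph{A note on the discrepancy of matrices with bounded row and column sums}, arXiv:1307.2159.

\bibitem{Kru} K. Krutoy, \emph{Bijective rigidity of uniform Roe algebras and injectivity of the comparison map}, arXiv:2602.06720.

\bibitem{KM} S. Kwapie\'n and J. Mycielski, \emph{On the Kaczmarz algorithm of approximation in infinite-dimensional spaces}, Studia Math. \textbf{148} (2001).

\bibitem{MSS} A. W. Marcus, D. A. Spielman and N. Srivastava, \emph{Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem}, Ann. of Math. \textbf{182} (2015).

\bibitem{MV1} D. Mart\'inez and F. Vigolo, \emph{\cstar-rigidity of bounded geometry metric spaces}, Publ. Math. Inst. Hautes \'Etudes Sci. (2025).

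\bibitem{MV2} D. Mart\'inez and F. Vigolo, \emph{A rigidity framework for Roe-like algebras}, arXiv:2403.13624.

\bibitem{McD} C. McDiarmid, \emph{On the method of bounded differences}, in: Surveys in combinatorics, Cambridge Univ. Press, 1989.

\bibitem{Roe} J. Roe, \emph{Lectures on coarse geometry}, Amer. Math. Soc., 2003.

\bibitem{Sen} P. Sen, \emph{Achieving the Han--Kobayashi inner bound for the quantum interference channel by sequential decoding}, arXiv:1109.0802.

\bibitem{SW} J. \v Spakula and R. Willett, \emph{On rigidity of Roe algebras}, Adv. Math. \textbf{249} (2013).

\bibitem{Vig} A. Vignati, \emph{The rigidity problem for uniform Roe algebras}, arXiv:2602.01998.

\bibitem{WW} S. White and R. Willett, \emph{Cartan subalgebras in uniform Roe algebras}, Groups Geom. Dyn. \textbf{14} (2020).

\bibitem{Why} K. Whyte, \emph{Amenability, bi-Lipschitz equivalence, and the von Neumann conjecture}, Duke Math. J. \textbf{99} (1999).

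\bibitem{Zha} T. Zhang, \emph{Isomorphism rigidity of uniform Roe algebras over arbitrary uniformly locally finite coarse spaces}, arXiv:2607.15096.

\end{thebibliography}
\end{document}
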